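\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ADR}{\mathrm{AD}_{\mathbb R}}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bv}[1]{\lVert #1\rVert}

\begin{document}

\title[Normal ideals with prescribed quotients]{Normal ideals with prescribed quotients}
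\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $I$ is a countably complete ideal on $\omega_1$ containing the singletons, then $\wp(\omega_1)/I$ has size at most $2^{\omega_1}$ and collapses $\omega_1$. We show that, consistently, there is no other restriction on this forcing. From a determinacy hypothesis weaker in consistency strength than a Woodin limit of Woodin cardinals, we build a model of $\mathrm{CH}+2^{\omega_1}=\omega_2$ in which \textbf{every} poset of size at most $\omega_2$ that collapses $\omega_1$ is forcing equivalent to the quotient by a normal ideal (Theorem \ref{thm_Main}). In this model the quotients by normal saturated ideals on $\omega_1$ are exactly the complete $\omega_2$-cc Boolean algebras of size $\omega_2$ that collapse $\omega_1$. Using layered posets, we also obtain the latter classification by forcing over a model of ZFC, along with a partial analogue at $\omega_2$ (Theorem \ref{thm_Forcing}).
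\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, an \emph{ideal on $\kappa$} is proper, $\kappa$-complete, and contains the singletons. The oldest restriction on forcing with an ideal comes from Ulam's matrix:

\begin{theorem}[see \cite{Handbook}]\label{thm_Ulam}
If $I$ is an ideal on $\omega_1$, then $\wp(\omega_1)/I$ collapses $\omega_1$.
\end{theorem}

For ideals on larger sets, ZFC proves restrictions which lie much deeper:

\begin{theorem}[Gitik--Shelah \cite{GS}]\label{thm_GS}
No quotient of a power set by a countably complete ideal is forcing equivalent to adding one Cohen real, or to adding one random real.
\end{theorem}

Which posets, then, can arise from ideals on $\omega_1$? Particular answers have come from a series of constructions. Kunen \cite{Kunen} used his universal collapse of a huge cardinal to obtain an $\omega_2$-cc quotient. Laver \cite{Laver} obtained a stronger chain condition, Foreman--Magidor--Shelah \cite{FMS} a layered quotient, and Cody--Eskew \cite{CE} a rigid one. Woodin realized $\Col(\omega,\omega_1)$, first from $\ADR+{}$``$\Theta$ is regular'' and later from an almost huge cardinal (see \cite{Handbook}). For later work on dense ideals see \cite{Eskew,EH,MS}.

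The result closest to ours in its aim is due to Cox \cite{Cox}. His iteration theorem for universal Kunen iterations shows, from a huge cardinal, that any suitably definable $<\mu$-closed, $\mu^{++}$-cc poset of size $\mu^{++}$ can be a \emph{regular suborder} of the quotient by a saturated ideal on $\mu^+$. The quotient itself is a large iteration determined by the construction.

We prove that at $\omega_1$ the quotient itself can be prescribed. No definability or chain condition is required, and one model serves for all posets. Let $T$ be the theory
\[
\mathrm{ZF}+\mathrm{DC}+\ADR+\text{``$\Theta$ is regular''}+\text{``$P_{\omega_1}(\wp(\bR))$ has a normal fine measure''}.
\]
Trang \cite{Trang} showed that $T$ is equiconsistent with $\ADR+\mathrm{DC}+{}$``there is an $\bR$-complete measure on $\Theta$''. It is consistent relative to a Woodin limit of Woodin cardinals; see \cite{Trang,GMS}.

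\begin{theorem}\label{thm_Main}
Assume $T$. Then some inner model has a forcing extension which satisfies $\mathrm{ZFC}+\mathrm{CH}+2^{\omega_1}=\omega_2$, and in which the following are equivalent for every poset $\bS$:
\begin{enumerate}
\item\label{it_normal} $\bS$ is forcing equivalent to $\wp(\omega_1)/I$ for some normal ideal $I$ on $\omega_1$;
\item\label{it_any} $\bS$ is forcing equivalent to $\wp(\omega_1)/I$ for some ideal $I$ on $\omega_1$;
\item\label{it_coll} $\bS$ collapses $\omega_1$, and $\ro(\bS)$ has a dense subset of size at most $\omega_2$.
\end{enumerate}
If these hold and $\bS$ is $\omega_2$-cc, then $\ro(\bS)\cong\wp(\omega_1)/I$ for a normal saturated ideal $I$.
\end{theorem}

So, granting the consistency of $T$, nothing like Theorem \ref{thm_GS} is provable at $\omega_1$ beyond Theorem \ref{thm_Ulam} and the bound on size. Considerable strength is necessary: the instance $\bS=\Col(\omega,\omega_1)$, together with CH, is already equiconsistent with $\ADR+{}$``$\Theta$ is regular'' \cite{ASTWZ}. Here are some other instances.

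\begin{corollary}\label{cor_Examples}
In the model of Theorem \ref{thm_Main}, each of the following is forcing equivalent to the quotient by a normal ideal on $\omega_1$.
\begin{enumerate}
\item $\Col(\omega,\omega_1)\times\bQ$, for any poset $\bQ$ of size at most $\omega_2$. If $\bQ$ is $\omega_2$-cc then the ideal is saturated. In particular, every $\omega_2$-cc poset of size at most $\omega_2$ embeds regularly into the quotient by a saturated ideal.
\item $\Col(\omega,\omega_1)$ followed by the random, Hechler, or Sacks forcing of the extension. In the first two cases the ideal is saturated.
\item The poset of subtrees of ${}^{<\omega}\omega_1$ in which every node has an extension with uncountably many immediate successors.
\end{enumerate}
\end{corollary}

The saturated case can also be obtained by forcing over a model of ZFC, and there the argument extends in part to $\omega_2$. The notion of a \emph{$\sigma$-layered} poset is given in Definition \ref{def_sigma}. It covers all $\omega_3$-stationarily layered posets in which countable centered sets have infima.

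\begin{theorem}\label{thm_Forcing}
Suppose $j:V\to M$ is an almost huge embedding with critical point $\kappa$, and $\delta=j(\kappa)$ is weakly compact. Let $\mu\in\{\omega,\omega_1\}$. There is a forcing extension, with no new sequences of ordinals of length $<\mu$, in which:
\begin{itemize}
\item $\kappa=\mu^+=2^\mu$ and $\delta=\kappa^+=2^\kappa$;
\item whenever $\bS$ is a $\kappa^+$-cc poset of size at most $\kappa^+$ that collapses $\kappa$, and is $\sigma$-layered in case $\mu=\omega_1$, there is a normal ideal $I$ on $\kappa$ with $\wp(\kappa)/I\cong\ro(\bS)$.
\end{itemize}
\end{theorem}

Every huge embedding satisfies this hypothesis. So for $\mu=\omega$, Theorem \ref{thm_Forcing} strengthens the absorption theorem of \cite{Cox}.

Usually one first lifts an embedding and then computes the quotient, for example by Foreman's Duality Theorem \cite{Handbook}. We start instead with a generic filter $b\subseteq\bS$. Our models have an enumeration $G$ of $H_\kappa$ that is generic over an inner model without choice. In the extension by $b$ we lengthen $G$ generically, and write $b$ into the new part. This produces a normal ultrafilter, and the coding makes the resulting quotient dense in $\ro(\bS)$.

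The models themselves are of the kind used by Woodin and Eskew for dense ideals. What we add is the coding theorem (Theorem \ref{thm_Coding}) and the verification of its hypothesis for all the posets above.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec_Prelims} collects background on layering and collapsing algebras.
\item Section \ref{sec_Coding} proves the coding theorem.
\item Section \ref{sec_Det} shows, under $T$, how to extend all sets of reals elementarily to a generic extension.
\item Section \ref{sec_Apps} proves Theorems \ref{thm_Main} and \ref{thm_Forcing}, and Section \ref{sec_Questions} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec_Prelims}

\subsection{Ideals and layered posets}

We write $\ro(\bS)$ for the Boolean completion of $\bS$, and $\bv{\varphi}$ for Boolean values. Posets may be preorders. Two posets are \emph{forcing equivalent} if their completions are isomorphic. A poset \emph{collapses} $\kappa$ if every condition forces that $\kappa$ is not a cardinal. An ideal $I$ on $\kappa$ is \emph{normal} if it is closed under diagonal unions, and \emph{saturated} if $\wp(\kappa)/I$ is $\kappa^+$-cc.

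Following \cite{Cox}, a poset $\bP$ is \emph{$\delta$-stationarily layered} if its regular suborders of size $<\delta$ form a stationary subset of $P_\delta(\bP)$.

\begin{fact}[Cox--L\"ucke \cite{CL}]\label{fact_CL}
If $\delta$ is weakly compact, then every $\delta$-cc poset is $\delta$-stationarily layered.
\end{fact}

Consider the game in which players I and II, with I starting, alternately choose the terms of a descending $\omega$-sequence of nonzero elements of $\ro(\bP)$. We call $\bP$ \emph{$\sigma$-strategically closed} if II has a strategy ensuring that the infimum is nonzero. One may equivalently restrict the moves to $\bP$. Such posets add no countable sequences of ordinals. The property passes to two-step iterations and to complete subalgebras.

\begin{definition}\label{def_sigma}
A \emph{good layer} of $\bS$ is a regular suborder of size at most $\omega_2$ which forces the quotient of $\bS$ to be $\sigma$-strategically closed. We call $\bS$ \emph{$\sigma$-layered} if it is $\sigma$-strategically closed and each of its subsets of size at most $\omega_2$ is contained in a good layer.
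\end{definition}

Suppose that every countable centered subset of $\bS$ has an infimum. Then every regular suborder $\bS_0$ of size at most $\omega_2$ is a good layer. To see this, let $b_0\subseteq\bS_0$ be generic and let $\langle s_n\mid n<\omega\rangle$ descend in $\bS/b_0$. This sequence is in the ground model; let $s$ be its infimum. For each $t\in b_0$ the set $\{t\}\cup\{s_n\mid n<\omega\}$ is centered, so $s$ is compatible with $t$. Hence $s\in\bS/b_0$.

\subsection{Collapsing algebras}

For $\mu=\omega$ the next fact is McAloon's theorem. For $\mu=\omega_1$ it also uses an idea of Foreman \cite{Games}. We include the proof.

\begin{fact}\label{fact_Absorb}
Let $\mu\in\{\omega,\omega_1\}$ and let $\alpha>\mu$ be regular. Suppose $|\bP|\le\alpha$ and $\bP$ forces $|\alpha|=\mu$. If $\mu=\omega_1$, suppose also that $\bP$ is $\sigma$-strategically closed. Then $\bP$ is forcing equivalent to $\Col(\mu,\alpha)$.
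\end{fact}

\begin{proof}
Let $\dot f$ name a surjection from $\mu$ onto the generic filter. We build a tree of maximal antichains $T_i\subseteq\ro(\bP)$ for $i<\mu$, starting with $T_0=\{1\}$. Below each $a\in T_i$, put into $T_{i+1}$ a maximal antichain of size $\alpha$ whose members decide $\dot f(i)$. This is possible because $\alpha$ is regular and is collapsed.

When $\mu=\omega_1$ we take more care. Fix a winning strategy for II. Fix also a regressive function $t$ on $\omega_1\setminus\{0\}$ such that $t^{-1}\{i\}\cap\lambda$ is cofinal in $\lambda$ whenever $\lambda$ is a countable limit ordinal and $i<\lambda$. Each node at a successor level will be II's last move in a designated finite play by the strategy. For a node of $T_{i+1}$ with $i>0$, that play extends by one round the play of its predecessor in $T_{t(i)+1}$. Such moves are dense below $a$, so the successor step can still be carried out. Every branch of countable limit length now has a cofinal subsequence consisting of II's moves in a play by the strategy, so its infimum is nonzero. These infima form the limit level. It is a maximal antichain because $\bP$ adds no countable sequences.

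The tree is isomorphic to ${}^{<\mu}\alpha$. Given $p\in\bP$, choose $q\le p$ and $i$ with $q\Vdash\dot f(i)=p$. A node of $T_{i+1}$ compatible with $q$ forces $p$ into the generic filter, and so lies below $p$. Thus the tree is dense.
\end{proof}

\section{Coding a generic filter into a normal ultrafilter}\label{sec_Coding}

In this section we work in a model $W$ of ZFC. Let $\kappa$ be regular and uncountable, and assume that $\delta:=\kappa^+=2^\kappa$. Let $H=H_\kappa$. Let $\bC\subseteq H$ be the poset of functions from ordinals $<\kappa$ into $H$, ordered by end-extension.

\begin{definition}\label{def_Pres}
Let $\cF$ be a set of finitary relations on $H$, let $\fA=(H,\in,A)_{A\in\cF}$, and let $G:\kappa\to H$. The pair $(\cF,G)$ is a \emph{generic presentation} if:
\begin{enumerate}
\item every relation definable over $\fA$ with parameters belongs to $\cF$;
\item every dense open subset of $\bC$ that belongs to $\cF$ contains an initial segment of $G$;
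\item every relation on $H$ is definable over $(\fA,G)$ with parameters.
\end{enumerate}
A poset \emph{stretches} $\cF$ if it forces that $\delta$ is regular, and that there is a map $A\mapsto A^*$ with
\[
\fA\prec(H^*,\in,A^*)_{A\in\cF},
\]
where $H^*$ is the $H_\delta$ of the extension.
\end{definition}

By genericity $G$ is onto $H$. So $|H|=\kappa$, $G\in H_\delta$, and $|\cF|\le\delta$. Both of our presentations come from the following lemma.

\begin{lemma}\label{lem_Pres}
Suppose $N$ is an inner model of ZF with $H\in N$, that $G$ is $\bC$-generic over $N$, and that $\wp(H)\subseteq N[G]$. Let $\cF$ consist of the relations on $H$ that lie in $N$. Then $(\cF,G)$ is a generic presentation.
\end{lemma}

\begin{proof}
Only the third clause needs an argument. Let $\dot X\in N$ name $X\subseteq H$, and let $A=\{(c,x)\in\bC\times H\mid c\Vdash\check x\in\dot X\}$. Then $A\in\cF$, and $x\in X$ iff $(G\restriction\beta,x)\in A$ for some $\beta<\kappa$.
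\end{proof}

\begin{theorem}\label{thm_Coding}
Let $(\cF,G)$ be a generic presentation, and let $\bS$ be a poset of size at most $\delta$ that stretches $\cF$. Then there is a normal ideal $I$ on $\kappa$ such that:
\begin{itemize}
\item $\wp(\kappa)/I$ is isomorphic to a dense subalgebra of $\ro(\bS)$, and to all of $\ro(\bS)$ if $\bS$ is $\delta$-cc;
\item $\{\alpha<\kappa\mid G(\alpha)\notin\{0,1\}\}\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
In $W$, enumerate $\bS$ as $\langle p_\xi\mid\xi<\delta\rangle$, with repetitions allowed. Call $A\in\cF$ \emph{dense-valued} if $A\subseteq\bC\times H$ and every section $A^x=\{c\mid(c,x)\in A\}$, for $x\in H$, is dense open in $\bC$. Still in $W$, fix a list $\langle(A_\xi,\eta_\xi)\mid\xi<\delta\rangle$ of all pairs consisting of a dense-valued relation and an ordinal $<\delta$. Allowing repetitions, arrange that $\eta_\xi\le\xi$.

\medskip
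\noindent\textbf{Lengthening $G$.}
Let $b\subseteq\bS$ be generic over $W$. In $W[b]$ fix $\fA^*=(H^*,\in,A^*)_{A\in\cF}$ as in Definition \ref{def_Pres}. Then $\bC^*$ consists of all functions from ordinals $<\delta$ into $H^*$. In particular $G\in\bC^*$, and $\bC^*$ is closed under increasing unions of length $<\delta$.

We check that $|H^*|=\delta$. Let $y$ be a bounded subset of $\delta$, with name $\dot y$. Since $\delta$ is regular, there is $\gamma<\delta$ such that $y\subseteq\gamma$ and each element of $y$ is forced into $\dot y$ by some $p_\xi\in b$ with $\xi<\gamma$. So $y$ is computed from $b$ and a subset of $\gamma\times\gamma$ lying in $W$. There are only $\delta$ such subsets. Fix an enumeration $\langle x_\xi\mid\xi<\delta\rangle$ of $H^*$.

We define conditions $c_\xi\in\bC^*$, with domains $\gamma_\xi\ge\xi$, by recursion on $\xi<\delta$. Let $c_0=G$, and take unions at limits. Given $c_\xi$, let $i_\xi=1$ if $p_\xi\in b$ and $i_\xi=0$ otherwise. Put
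\[
c'_\xi=c_\xi{}^\frown\langle i_\xi,x_\xi\rangle .
\]
By elementarity, the section of $A_\xi^*$ at $c'_\xi(\eta_\xi)$ is dense open in $\bC^*$. Choose an extension of $c'_\xi$ in that section. Let $c_{\xi+1}$ be its \emph{shortest} initial segment that extends $c'_\xi$ and lies in the section.

Let $\hat G=\bigcup_{\xi<\delta}c_\xi$. Then $\hat G$ maps $\delta$ onto $H^*$ and extends $G$.

\begin{claim}\label{clm_Elem}
$(\fA,G)\prec(\fA^*,\hat G)$.
\end{claim}

\begin{proof}
First let $D\subseteq\bC^*$ be dense open, and defined over $\fA^*$ by a formula $\psi(\cdot,x)$. In $\fA$, let $A$ consist of the pairs $(c,y)\in\bC\times H$ such that $c$ either extends a condition satisfying $\psi(\cdot,y)$ or is incompatible with all such conditions. Then $A$ is dense-valued, and $(A^*)^x=D$. Choose $\eta$ with $\hat G(\eta)=x$, and $\xi$ with $(A_\xi,\eta_\xi)=(A,\eta)$. Then $c_{\xi+1}\in D$. Thus $\hat G$ meets every dense open set definable over $\fA^*$.

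Now define forcing for the language with an additional binary predicate $\dot G$. A condition $c$ forces $\dot G(x,y)$ if $(x,y)\in c$, and forces any other atomic formula if that formula is true. It forces a conjunction if it forces both conjuncts. It forces $\neg\varphi$ if no extension forces $\varphi$, and $\exists v\,\varphi(v)$ if it forces $\varphi(x)$ for some $x$. For each formula this relation has the same first order definition in $\fA$ and in $\fA^*$.

The conditions that force $\varphi(\vec x)$ or force its negation form a definable dense open set. So, by induction on formulas, a statement holds in $(\fA,G)$ iff an initial segment of $G$ forces it, and likewise for $(\fA^*,\hat G)$. If $\varphi(\vec x)$ holds in $(\fA,G)$, then some $G\restriction\beta$ forces it in $\fA$, and hence in $\fA^*$. Since $G\restriction\beta\subseteq\hat G$, it holds in $(\fA^*,\hat G)$.
\end{proof}

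\noindent\textbf{The ideal.}
Every relation $X\in W$ on $H$ has a definition over $(\fA,G)$. Let $X^*$ be the relation with that definition over $(\fA^*,\hat G)$. By Claim \ref{clm_Elem}, $X^*$ does not depend on the definition chosen, and
\begin{equation}\label{eq_Full}
(H,\in,X)_{X}\prec(H^*,\in,X^*)_{X},
\end{equation}
where $X$ ranges over all relations on $H$ in $W$. Note that $G^*=\hat G$.

By the Maximality Principle, fix $\bS$-names which are forced to denote objects constructed as above; we omit the dots. Let $\bB=\ro(\bS)$, and define $h:\wp(\kappa)\to\bB$ in $W$ by
\[
h(X)=\bv{\kappa\in X^*}.
\]
By \eqref{eq_Full}, $h$ is a Boolean homomorphism that vanishes on bounded sets. If $X$ is the diagonal union of $\langle X_\alpha\mid\alpha<\kappa\rangle$, then $\kappa\in X^*$ iff $\kappa\in X_\alpha^*$ for some $\alpha<\kappa$. Hence $h(X)=\bigvee_{\alpha<\kappa}h(X_\alpha)$. It follows that the kernel $I$ of $h$ is a normal ideal. It also follows that the range $\bB_0\cong\wp(\kappa)/I$ is closed under suprema and infima, computed in $\bB$, of sets of size at most $\kappa$. The last item of the theorem holds because $\hat G(\kappa)=i_0$.

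\begin{claim}\label{clm_Range}
For every formula $\varphi$, relations $\vec X\in W$ on $H$, and ordinals $\beta_1,\dots,\beta_n<\delta$, the value $\bv{(H^*,\in,\vec X^*)\models\varphi(\vec\beta)}$ belongs to $\bB_0$.
\end{claim}

\begin{proof}
Choose reflexive wellorders $w_i$ of subsets of $\kappa$ with $\ot(w_i)=\beta_i$. Let $Y$ be the set of $\alpha<\kappa$ such that
\[
(H,\in,\vec X)\models\varphi\big(\ot(w_1\cap(\alpha\times\alpha)),\dots,\ot(w_n\cap(\alpha\times\alpha))\big).
\]
By \eqref{eq_Full}, $w_i^*\cap(\kappa\times\kappa)=w_i$, and so $h(Y)$ is the required value.
\end{proof}

\noindent\textbf{Density.}
We show by induction on $\xi<\delta$ that $\bv{\gamma_\xi\le\beta}\in\bB_0$ for all $\beta<\delta$. For $\xi=0$ this is clear, since $\gamma_0=\kappa$. For limit $\xi$ the value is $\bigwedge_{\zeta<\xi}\bv{\gamma_\zeta\le\beta}$, an infimum of at most $\kappa$ elements of $\bB_0$. At successors, the openness of the sections and the minimality of $c_{\xi+1}$ give
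\[
\bv{\gamma_{\xi+1}\le\beta}=\Big(\bigvee_{\gamma+2\le\beta}\bv{\gamma_\xi\le\gamma}\Big)\wedge\bv{(\hat G\restriction\beta,\hat G(\eta_\xi))\in A_\xi^*}.
\]
This is in $\bB_0$ by the induction hypothesis and Claim \ref{clm_Range}.

Consequently each $\bv{\gamma_\xi=\gamma}$ belongs to $\bB_0$. By the choice of $i_\xi$ and Claim \ref{clm_Range},
\[
p_\xi\wedge\bv{\gamma_\xi=\gamma}=\bv{\gamma_\xi=\gamma}\wedge\bv{\hat G(\gamma)=1}\in\bB_0 .
\]
Since $\gamma_\xi<\delta$ is forced, this element is nonzero for some $\gamma<\delta$. So $\bB_0$ is dense in $\bB$. If $\bS$ is $\delta$-cc, then every element of $\bB$ is the supremum of at most $\kappa$ elements of $\bB_0$, and therefore $\bB_0=\bB$.
\end{proof}

\section{Extending sets of reals}\label{sec_Det}

Let $N$ be a model of $T$. In $N$, let $\bR={}^\omega2$ and $Z=\wp(\bR)$, and let $\nu$ be a normal fine measure on $P_{\omega_1}(Z)$. Thus $\nu$ is a countably complete fine ultrafilter that is closed under diagonal intersections. ``Almost every $\sigma$'' refers to $\nu$. In this section we use two consequences of $\ADR$: every subset of a Polish space has the Baire property, and every relation on $\bR$ can be uniformized.

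Combining a supercompactness measure with category and uniformization is Woodin's idea, from his construction of a dense ideal; see \cite{MS} for a recent account and extension. The resulting interpretation of sets in generic extensions is in the spirit of \cite{FMW}. We need it for an arbitrary poset on $Z$.

\begin{lemma}\label{lem_Extend}
Let $\bP\in N$ be a preorder on $Z$ and let $\mathcal G$ be $\bP$-generic over $N$. In $N[\mathcal G]$ there is a map $A\mapsto A^*$, defined on all relations $A\in N$ on $H_{\omega_1}^N$, such that
\[
(H_{\omega_1}^N,\in,A)_A\prec(H_{\omega_1}^{N[\mathcal G]},\in,A^*)_A .
\]
\end{lemma}

Here $H_{\omega_1}$ consists of the sets with countable transitive closure.

\begin{proof}
We first treat relations on $\bR$. Work in $N$. A \emph{term} is a function $\tau$ which assigns to each $p\in\bP$ a partial function $\tau(p)$ from $\omega$ to $2$, such that $q\le p$ implies $\tau(q)\supseteq\tau(p)$, and each set $\{p\mid n\in\dom\,\tau(p)\}$ is dense. Every real of $N[\mathcal G]$ has the form $\tau^{\mathcal G}=\bigcup_{p\in\mathcal G}\tau(p)$ for some term $\tau$.

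For countable $\sigma\subseteq Z$, let $S_\sigma$ be the Polish space of weakly descending $\omega$-sequences from $\sigma$. For $p\in\sigma$, let $S_{\sigma,p}$ be the nonempty open set of such sequences that start with $p$. For $s\in S_\sigma$ put $\tau^s=\bigcup_n\tau(s(n))$. By normality and fineness, a given dense subset of $\bP$ has dense intersection with almost every $\sigma$. So for each term $\tau$ and almost every $\sigma$, the function $\tau^s$ is total for comeager many $s$.

Let $A\subseteq\bR^k$ and let $\vec\tau$ be a $k$-tuple of terms. Define
\begin{align*}
p\Vdash_\sigma A(\vec\tau)&\iff\{s\mid\vec\tau^{\,s}\in A\}\text{ is comeager in }S_{\sigma,p},\\
p\Vdash^* A(\vec\tau)&\iff p\Vdash_\sigma A(\vec\tau)\text{ for almost every }\sigma .
\end{align*}
Taking a diagonal intersection, for fixed $A$ and $\vec\tau$ we have:
\begin{equation}\label{eq_Transfer}
\text{for almost every $\sigma$ and all $p\in\sigma$,}\quad p\Vdash^*A(\vec\tau)\iff p\Vdash_\sigma A(\vec\tau).
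\end{equation}

The basic open set given by a finite descending sequence ending in $q$ is homeomorphic to $S_{\sigma,q}$, by deleting the earlier entries. This homeomorphism preserves every $\tau^s$. So both forcing relations persist to stronger conditions. Also, by the Baire property, if $\{s\mid\vec\tau^{\,s}\in A\}$ is nonmeager in $S_{\sigma,p}$, then $q\Vdash_\sigma A(\vec\tau)$ for some $q\le p$ in $\sigma$. Using the Baire category theorem, \eqref{eq_Transfer}, and countable completeness, we obtain:
\begin{equation}\label{eq_Union}
\text{if $p\Vdash^*\big(\textstyle\bigcup_nA_n\big)(\vec\tau)$, then $q\Vdash^*A_n(\vec\tau)$ for some $q\le p$ and some $n$.}
\end{equation}
In particular, densely many conditions $*$-force either $A(\vec\tau)$ or $(\bR^k\setminus A)(\vec\tau)$. No condition $*$-forces both.

In $N[\mathcal G]$, declare that
\[
\vec\tau^{\,\mathcal G}\in A^*\iff\exists p\in\mathcal G\ \ p\Vdash^*A(\vec\tau).
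\]
This does not depend on the choice of terms. Indeed, suppose $p$ forces that $\tau$ and $\rho$ have the same value. Then $\tau(q)$ and $\rho(q)$ are compatible for all $q\le p$, so $\tau^s=\rho^s$ for every $s\in S_{\sigma,p}$ at which both are total.

By the preceding remarks, $A\mapsto A^*$ commutes with complements, with unions of countable sequences from $N$, and with permuting, identifying, or adding variables. It gives basic clopen sets their usual interpretation, and hence does so for all Borel relations. Constant terms show that $A^*\cap N=A$.

Next we show that the map commutes with projections. Let $A\subseteq\bR^{k+1}$ have projection $B\subseteq\bR^k$. Clearly $A^*$ projects into $B^*$. Conversely, suppose $p\in\mathcal G$ and $p\Vdash^*B(\vec\tau)$. By uniformization, fix $F:\bR^k\to\bR$ with $(\vec x,F(\vec x))\in A$ for all $\vec x\in B$. Let $E_{n,i}=\{\vec x\mid F(\vec x)(n)=i\}$, and define
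\[
\rho(q)(n)=i\iff q\Vdash^*E_{n,i}(\vec\tau).
\]
By \eqref{eq_Union}, $\rho$ is a term. Apply \eqref{eq_Transfer} to all the sets $E_{n,i}$. For almost every $\sigma$, whenever a finite descending sequence from $\sigma$ ends in $q$ and $\rho(q)(n)=i$, comeager many of its extensions $s$ satisfy $F(\vec\tau^{\,s})(n)=i$. Hence, for almost every $\sigma$, we have $\rho^s=F(\vec\tau^{\,s})$ for comeager many $s$. So $p\Vdash^*A(\vec\tau,\rho)$, and $\vec\tau^{\,\mathcal G}$ lies in the projection of $A^*$.

By induction on formulas, $(\bR^N,A)_A\prec(\bR^{N[\mathcal G]},A^*)_A$, and projective definitions receive their usual interpretation. The standard coding of $(H_{\omega_1},\in)$ by reals is projective. So, given a relation $A$ on $H_{\omega_1}^N$, we apply the map to its set of codes and let $A^*$ be the relation coded by the result. This gives the required elementary extension.
\end{proof}

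\section{Applications}\label{sec_Apps}

\subsection{Proof of Theorem \ref{thm_Main}}

Assume $T$, let $Z$ and $\nu$ be as in Section \ref{sec_Det}, and let $N=L(Z)[\nu]$. This model contains all sets of reals and all countable sequences of them, and it again satisfies $T$. Every set in $N$ is a surjective image of $\alpha\times Z$ for some ordinal $\alpha$.

\subsubsection{The model}
We force choice over $N$ in two steps, by the method of Steel--Van Wesep \cite{SVW} and Woodin.

Let $H=H_{\omega_1}^N$, and let $G:\omega_1\to H$ be $\bC$-generic over $N$. By DC, no reals are added, and $|\bR|=\omega_1$ in $N[G]$. The possible values of a name for a function from $\omega_1$ to $\Theta$ form a surjective image of $\bR$ in $N$. They are therefore bounded in the regular cardinal $\Theta$. Hence $\Theta=\omega_2$ is regular in $N[G]$. For $\theta<\Theta$, let $Z_\theta$ consist of the sets in $Z$ of Wadge rank $<\theta$. In $N[G]$ it has size at most $\omega_1$.

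In $N[G]$, let $\bK$ be the poset of sequences from $Z$ of length $<\Theta$, ordered by end-extension. It is closed under increasing unions of length at most $\omega_1$. Each condition has range in some $Z_\theta$, so it is coded by a subset of $\omega_1$. Each subset of $\omega_1$ has a $\bC$-name coded by an element of $Z$. Hence $N[G]$ has surjections from $Z$ onto $\wp(\omega_1)$ and onto $\bK$. Call the second one $e$, and let $\bK_\theta=e[Z_\theta]$.

We check that $\bK$ adds no $\omega_1$-sequences. Let $\langle D_i\mid i<\omega_1\rangle$ be dense open sets and let $k\in\bK_{\theta_0}$. Each $\bK_\theta$ has at most $\omega_1$ countable subsets. So for each $\theta<\Theta$ there is a least $\theta'\in(\theta,\Theta)$ such that, for all $i$, every countable chain in $\bK_\theta$ has a lower bound in $D_i\cap\bK_{\theta'}$. Iterate $\theta\mapsto\theta'$ for $\omega_1$ steps from $\theta_0$, taking suprema at limits, to reach $\theta^*<\Theta$. Using a wellorder of $\bK_{\theta^*}$, build in that set a descending $\omega_1$-sequence below $k$ which meets every $D_i$. Its union lies in $\bigcap_iD_i$.

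Let $K$ be $\bK$-generic over $N[G]$, and let $W=N[G][K]$. Since $K$ maps $\Theta$ onto $Z$, the model $W$ satisfies $\mathrm{ZFC}+\mathrm{CH}+2^{\omega_1}=\omega_2$. Also $\wp(H)^W\subseteq N[G]$. So Lemma \ref{lem_Pres} gives a generic presentation $(\cF,G)$ in $W$, with $\kappa=\omega_1$ and $\delta=\Theta$.

In $W$, the implication (\ref{it_normal})$\Rightarrow$(\ref{it_any}) is trivial, and (\ref{it_any})$\Rightarrow$(\ref{it_coll}) follows from Theorem \ref{thm_Ulam}. For the remaining assertions, let $\bS\in W$ be a preorder on $\omega_2$ that collapses $\omega_1$.

\subsubsection{Posets that preserve $\omega_2$}
Suppose $\bS$ forces that $\Theta$ remains a cardinal, and let $b\subseteq\bS$ be generic over $W$. Then $\Theta=\omega_1^{W[b]}$.

The model $W[b]$ is a generic extension of $N$ by $\bC*\dot\bK*\dot\bS$. In this iteration the conditions of the form $(c,\dot e(\check z),\check\xi)$ are dense, once we choose $\dot e$ and $\dot\bS$ to be forced to have the properties above. These conditions are indexed by $\bC\times Z\times\Theta$, which is a surjective image of $Z$ in $N$. Pulling back the order, we see that $W[b]$ is a generic extension of $N$ by a preorder on $Z$.

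By Lemma \ref{lem_Extend}, $\bS$ stretches $\cF$. Theorem \ref{thm_Coding} now gives a normal ideal $I_0$ whose quotient is forcing equivalent to $\bS$. If $\bS$ is $\omega_2$-cc, then this case applies and the quotient is isomorphic to $\ro(\bS)$.

\subsubsection{Posets that collapse $\omega_2$}
Suppose $\bS$ collapses $\omega_2$. By Fact \ref{fact_Absorb}, it is enough to find a normal ideal whose quotient makes $\omega_2$ countable.

The usual density argument, using DC in $N$, shows that $G$ is a $\Diamond$-sequence. That is, for each $w\subseteq\omega_1\times\omega_1$ there are stationarily many $\alpha$ with $G(\alpha)=w\cap(\alpha\times\alpha)$. For $\gamma\in[\omega_1,\omega_2)$, choose a wellorder $w_\gamma$ of $\omega_1$ of type $\gamma$. Put $f_\gamma(\alpha)=\ot(w_\gamma\cap(\alpha\times\alpha))$ and
\[
S_\gamma=\{\alpha\in[\omega,\omega_1)\mid G(\alpha)\text{ is a wellorder of type at least }f_\gamma(\alpha)\}.
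\]
Each $S_\gamma$ is stationary. If $\gamma<\gamma'$ then $f_\gamma<f_{\gamma'}$ on a club, so the $S_\gamma$ decrease modulo nonstationary sets. Since $\omega_2$ is regular,
\[
I_1=\{X\subseteq\omega_1\mid X\cap S_\gamma\text{ is nonstationary for some }\gamma\}
\]
is a normal ideal.

Whenever $G(\alpha)$ is a wellorder, choose an injection $u_\alpha:\ot(G(\alpha))+1\to\omega$. For each $\gamma$, a generic filter for $\wp(\omega_1)/I_1$ contains the class of $\{\alpha\in S_\gamma\mid u_\alpha(f_\gamma(\alpha))=n\}$ for some $n<\omega$. Distinct $\gamma$ give distinct $n$. So $\omega_2$ becomes countable, as required.

\subsubsection{The general case}
Let $a\in\ro(\bS)$ be the Boolean value of ``$\Theta$ is a cardinal''. We may assume $0<a<1$. Apply the two cases above to the parts of $\ro(\bS)$ below $a$ and below $\neg a$, obtaining $I_0$ and $I_1$. The set $\{\alpha\mid G(\alpha)\in\{0,1\}\}$ belongs to $I_1$, and its complement belongs to $I_0$. So $I=I_0\cap I_1$ is a normal ideal, and $\wp(\omega_1)/I$ is the direct product of the Boolean algebras $\wp(\omega_1)/I_0$ and $\wp(\omega_1)/I_1$. Its completion is isomorphic to $\ro(\bS)$. This proves Theorem \ref{thm_Main}. \qed

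\subsection{Proof of Theorem \ref{thm_Forcing}}

Replacing $j$ by the embedding derived from its tower of measures, we may assume that $j$ is definable, that $j[\delta]$ is cofinal in $j(\delta)$, and that $|j(\delta)|=\delta$ (see \cite{Handbook,Eskew}).

\subsubsection{The model}
We use the model for dense ideals due to Woodin and Eskew; its first step is the \emph{anonymous collapse} of \cite{Eskew}.

Let $g$ be $\Col(\mu,<\kappa)$-generic over $V$, and let $H=H_\kappa^{V[g]}$. Let $V(H)$ be the least model of ZF that includes $V$ and contains $H$. By the $\kappa$-cc, $V(H)$ contains every sequence of ordinals of length $<\kappa$ from $V[g]$. So it contains both $\bC$ and $\bQ=\Col(\kappa,<\delta)^{V[g]}$. Let $G\times K$ be $\bC\times\bQ$-generic over $V[g]$, and put
\[
V[G]:=V(H)[G],\qquad N=V(H)[K],\qquad W=N[G]=V[G][K].
\]
Write $\bQ_\gamma=\Col(\kappa,<\gamma)$ and $K_\gamma=K\cap\bQ_\gamma$.

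Since $G$ wellorders $H$, the model $V[G]$ satisfies ZFC. For each $\beta<\kappa$ it lies between $V[g\restriction\beta]$ and $V[g][G]$. So it is an extension of $V[g\restriction\beta]$ by a poset of size $<\delta$, which is $\sigma$-strategically closed if $\mu=\omega_1$. In $V[G]$, the cardinal $\delta$ is still weakly compact and $\bQ$ is still the Levy collapse. Hence $W$ has the stated cardinal arithmetic, and $H_\kappa^W=H$. Lemma \ref{lem_Pres} gives a generic presentation $(\cF,G)$ in $W$.

Let $\bS\in W$ be as in the theorem, with underlying set contained in $\delta$. Let $b\subseteq\bS$ be generic over $W$, and let $H^*=H_\delta^{W[b]}$. Then $W[b]$ is a $\delta$-cc extension of $V$ in which $\delta=\mu^+=|H^*|$. By Theorem \ref{thm_Coding}, it suffices to show that $\bS$ stretches $\cF$. We do so by extending $j$, inside $W[b]$, to the domain $N$.

\subsubsection{Recognizing $H^*$}
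This is where layering is used.

\begin{claim}\label{clm_Levy}
For every $\beta<\kappa$, some forcing extension of $W[b]$ contains a $V$-generic $\hat g\subseteq\Col(\mu,<\delta)$ such that $\hat g\restriction\beta=g\restriction\beta$ and $H_\delta^{V[\hat g]}=H^*$.
\end{claim}

\begin{proof}
An \emph{approximation} is a filter $d\in W[b]$ which extends $g\restriction\beta$ and is $V$-generic for $\Col(\mu,<\alpha_d)$, for some $\alpha_d\in[\beta,\delta)$. If $\mu=\omega_1$ we also require that either $d=g\restriction\beta$, or
\[
V[d]=V[G][K_\gamma][b\cap\bS_0]
\]
for some $\gamma<\delta$ and some good layer $\bS_0$ of $\bS$ with $\bS_0\in V[G][K_\gamma]$.

We show that for every approximation $d$ and every $x\subseteq\mu$ in $W[b]$, there is an approximation $d'\supseteq d$, with $\alpha_{d'}$ as large as we like, such that $x\in V[d']$.

\emph{Case $\mu=\omega$.} Apply Fact \ref{fact_CL} in $V[G]$ to the $\delta$-cc poset $\bQ*\dot\bS$. Every nice name for a real has size $<\delta$, so it is a name for a regular suborder of size $<\delta$. Hence $d$ and $x$ lie in a model $V_1\subseteq W[b]$ which is an extension of $V$, and therefore of $V[d]$, by a poset of size $<\delta$.

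Take a sufficiently large $V$-inaccessible $\alpha<\delta$. Since $\wp(\alpha)^{V_1}$ is countable in $W[b]$, there is a $\Col(\omega,\alpha)$-generic extension $V_2\subseteq W[b]$ of $V_1$. By Fact \ref{fact_Absorb}, $V_2$ is an extension of $V[d]$ by the part of the Levy collapse indexed by $[\alpha_d,\alpha]$. This gives $d'$.

\emph{Case $\mu=\omega_1$.} Let $\gamma$ and $\bS_0$ be as above; if $d=g\restriction\beta$, take $\gamma=0$ and $\bS_0$ trivial. Put $b_0=b\cap\bS_0$. Choose a good layer $\bS_1\supseteq\bS_0$ that supports a name for $x$ and a name for a bijection between $\omega_1$ and $\kappa$.

In $W[b_0]$ the quotient $\bS_1/b_0$ is $\sigma$-strategically closed, because $\bS/b_0$ is. A winning strategy with moves in $\bS_1/b_0$ has an $\bS_0$-name of size at most $\kappa$. Choose $\gamma'\in(\gamma,\delta)$ such that $V[G][K_{\gamma'}]$ contains $\bS_1$ and these three names. Let
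\[
V_1=V[G][K_{\gamma'}][b\cap\bS_1].
\]

All the models in question have the same countable sequences of ordinals. Since $b_0$ is generic over $W$, the product lemma shows that $K\restriction[\gamma,\gamma')$ is generic over $V[G][K_\gamma][b_0]$, for a $\sigma$-closed poset. The strategy belongs to $V[G][K_{\gamma'}][b_0]$ and is winning there. So $V_1$ is an extension of $V[d]$ by a $\sigma$-strategically closed poset of size $<\delta$. (If $d=g\restriction\beta$, we first pass from $V[d]$ to $V[G]$.)

Take a sufficiently large $V$-inaccessible $\alpha<\delta$, and let $V_2=V[G][K_{\alpha+1}][b\cap\bS_1]$. This is an extension of $V_1$ by a $\sigma$-closed poset of size $\alpha$. That poset collapses $\alpha$ to $\omega_1$, since $|\kappa|=\omega_1$ in $V_1$. By Fact \ref{fact_Absorb}, $V_2$ is an extension of $V[d]$ by the part of the Levy collapse indexed by $[\alpha_d,\alpha]$. Again this gives $d'$.

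Finally, pass to an extension in which $H^*$ is countable. There, build an increasing sequence of approximations $d_n$ such that the $\alpha_{d_n}$ are cofinal in $\delta$ and $H^*\subseteq\bigcup_nV[d_n]$. Let $\hat g=\bigcup_nd_n$. By the $\delta$-cc of the Levy collapse, $\hat g$ is $V$-generic and $H_\delta^{V[\hat g]}=\bigcup_nH_\delta^{V[d_n]}=H^*$.
\end{proof}

\subsubsection{Extending $j$ to $V(H)$}
Every element of $V(H)$ is definable there from $H$, some $a\in V$, and some $x\in H$. Choose $\beta<\kappa$ with $x\in V[g\restriction\beta]$. By homogeneity, $V(H)\models\varphi(a,x,H)$ iff the corresponding statement is forced over $V[g\restriction\beta]$ by the rest of $\Col(\mu,<\kappa)$.

The embedding $j$ lifts to a map $V[g\restriction\beta]\to M[g\restriction\beta]$ which fixes $x$. The filter $\hat g$ of Claim \ref{clm_Levy} is $M$-generic, and $H_\delta^{M[\hat g]}=H^*$ because $V_\delta\subseteq M$. Therefore
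\[
V(H)\models\varphi(a,x,H)\iff M(H^*)\models\varphi(j(a),x,H^*).
\]
So $j$ extends to an elementary $j:V(H)\to M(H^*)$ which fixes $H$ pointwise and sends $H$ to $H^*$. The definition of this extension does not mention $g$ or $\hat g$, so it can be made in $W[b]$.

\subsubsection{Extending $j$ to $N$}
We use Magidor's method of partial master conditions (see \cite{Handbook}).

Consider a sequence of ordinals of length $<\delta$ in $W[b]$. Its range is covered by a set in $V$ of size $<\delta$, and this set belongs to $M$. So the sequence can be recovered from an element of $M$ and an element of $H^*$. It follows that $j(\bQ)$ is $\Col(\delta,<j(\delta))$ as computed in $W[b]$.

In $V(H)$, let $\mathcal D$ be the family of predense subsets of $\bQ$ that are contained in some $\bQ_\alpha$ with $\alpha<\delta$. By the $\delta$-cc of $\bQ$ in $V[G]$, every dense open $D\subseteq\bQ$ in $V(H)$ satisfies $D\cap\bQ_\alpha\in\mathcal D$ for some $\alpha$. Also $|\mathcal D|=\delta$ in $V[G]$. A $\bC$-name for an enumeration yields, in $V(H)$, a partial surjection from $\bC\times\delta$ onto $\mathcal D$. By elementarity, $j(\mathcal D)$ is a surjective image of a subset of $H^*\times j(\delta)$. So in $W[b]$ we can enumerate it as $\langle D_\xi\mid\xi<\delta\rangle$.

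For $\alpha<\delta$, let $m_\alpha=\bigcup j[K_\alpha]$. This function has size $<\delta$, so it belongs to $j(\bQ_\alpha)$. If $\alpha<\alpha'$, then the restriction of $m_{\alpha'}$ to the coordinates below $j(\alpha)$ is $m_\alpha$.

In $W[b]$ we build a descending sequence $\langle q_\xi\mid\xi<\delta\rangle$ in $j(\bQ)$, each term of which is compatible with every $m_\alpha$. Start with the empty condition and take unions at limits. Given $q_\xi$, choose $\alpha<\delta$ with $\{q_\xi\}\cup D_\xi\subseteq j(\bQ_\alpha)$. This is possible because $j[\delta]$ is cofinal in $j(\delta)$. Let $q_{\xi+1}\in j(\bQ_\alpha)$ extend both $q_\xi\cup m_\alpha$ and a member of $D_\xi$. It is again compatible with every $m_{\alpha'}$.

The $q_\xi$ generate an $M(H^*)$-generic filter $\hat K$. For $k\in K$, the condition $j(k)$ is compatible with every $q_\xi$, so $j(k)\in\hat K$. Thus $j$ lifts in $W[b]$ to an elementary embedding $N\to M(H^*)[\hat K]$. For $A\in\cF$ put $A^*=j(A)$. Then
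\[
(H,\in,A)_{A\in\cF}\prec(H^*,\in,A^*)_{A\in\cF}.
\]
So $\bS$ stretches $\cF$, and Theorem \ref{thm_Coding} completes the proof. \qed

\section{Questions}\label{sec_Questions}

The consistency strength of the conclusion of Theorem \ref{thm_Main} lies between that of $\ADR+{}$``$\Theta$ is regular'' and that of $T$.

\begin{question}
What is its exact consistency strength? Can it be obtained by set forcing over a model of ZFC with large cardinals?
\end{question}

Cox \cite{Cox} asks whether an almost huge cardinal suffices for his absorption theorem. At $\omega_1$, Corollary \ref{cor_Examples} gives the consistency of its conclusion from much less. His question as posed concerns a forcing extension of the given universe, and we do not settle it.

\begin{question}
Can the weak compactness of $\delta$ be dropped from Theorem \ref{thm_Forcing} when $\mu=\omega$?
\end{question}

At $\omega_2$ we have only a sufficient condition for being a quotient.

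\begin{question}
Is it consistent that every $\sigma$-closed, $\omega_3$-cc poset of size $\omega_3$ that collapses $\omega_2$ is forcing equivalent to the quotient by a normal ideal on $\omega_2$?
\end{question}

\end{document}
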